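\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\CN}{\mathcal N_{\mathbb C}}
\newcommand{\Hn}{\mathsf H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Vc}{\mathcal V}
\newcommand{\tc}{\operatorname{tr}\operatorname{Cov}}
\newcommand{\rms}[1]{\lVert #1\rVert_{*}}

\begin{document}
\title{Sum Capacity of the Many-User Time Correlated MISO Broadcast Channel with Delayed CSIT at High SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $M$ antennas and power $P$ serves $K$ single-antenna users. It knows all past channel states and has an estimate of the present one, with error variance $\sigma^2$. The degrees of freedom of this channel are known. We determine its sum capacity to within a vanishing gap per user. If $K$ and $\sigma^2P$ grow, at any relative speed, and $M/K\to\beta>1$, then the capacity per user is
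\[
\frac{\ln(\sigma^2P)}{1+\frac12+\dots+\frac1K}+\ln\Bigl(1+(1+\sqrt\beta)^2\,\frac{1-\sigma^2}{\sigma^2}\Bigr)+o(1)
\]
nats, provided that $\sigma^2$ stays away from one. Thus delayed state information lets all users share the gain of the strongest eigenmodes of the estimated channel. The converse holds for every $K$, $M$ and $P$, also with output feedback. It rests on a new entropy inequality for Gaussian projections.
\end{abstract}

\section{Introduction}

Channel state information at the transmitter (CSIT) arrives with a delay. When the fading is correlated in time, old states describe past interference exactly and predict the present state approximately. We ask what rate these two kinds of knowledge support in the multiple-input single-output (MISO) broadcast channel
\begin{equation}
y_t=S_tx_t+z_t .
\end{equation}
Here $x_t\in\CC^M$ is the input, $S_t\in\CC^{K\times M}$ is the state, and $z_t\sim\CN(0,I)$ is white noise independent of the states. User $k$ observes the $k$th entry of $y_t$.

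Maddah-Ali and Tse (MAT) \cite{MAT} proved that past states alone give $K/\Hn_K$ degrees of freedom (DoF) when $M\ge K$, where $\Hn_K=\sum_{j\le K}1/j$. Yang, Kobayashi, Gesbert and Yi \cite{YKGY}, and Gou and Jafar \cite{GJ}, added a current estimate with error variance $\sigma^2=P^{-\alpha}$ and found the two-user DoF region. The multi-user case was left open in \cite{YKGY}. Its sum DoF is $\alpha K+(1-\alpha)K/\Hn_K$, by the outer bound of \cite{KYG} and the scheme of de Kerret, Gesbert, Zhang and Elia \cite{KGZE}.

These results leave a term $o(\ln P)$ undetermined, and that term can contain the whole benefit of time correlation. For Gauss--Markov fading, $\sigma^2$ does not decrease with $P$, so the DoF are those of memoryless fading however slowly the channel varies. Finer results concern the case without a current estimate. There, Vahid, Maddah-Ali and Avestimehr \cite{VMA} found the symmetric capacity to within $2\log_2(K+2)$ bits, and He, Yang and Piantanida \cite{HYP} gave further achievable rates. We know of no published capacity approximation with a current estimate.

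This paper determines the missing term for large $K$, uniformly in the quality of the estimate. There are two contributions.
\begin{itemize}
\item We prove a non-asymptotic upper bound on the sum capacity. Its key step is a lower bound on the information carried by a Gaussian projection, in terms of the posterior variance. This step holds for every input law.
\item We give a scheme that meets the bound. It makes the users' signals strongly correlated and sends them along the strongest eigenmodes of the estimated channel. Delayed CSIT sustains the correlation at vanishing cost, while MAT alignment runs in the same slots.
\end{itemize}

Several ingredients are borrowed. The chain of genies in the converse follows \cite{MAT,YKGY,KYG}. Other entropy bounds for random projections appear in \cite{DJ,Reeves}. The scheme uses the iterative refinement of \cite{SK,OL}, the matching of states from ergodic interference alignment \cite{NGJV}, and random mappings as in \cite{ADT}. Sending overheard interference digitally is the idea of \cite{YKGY}. From \cite{KGZE} we take two devices: quantizing coarsely enough that both ends of a link agree, and using a strong auxiliary signal to uncover a weak signal sent earlier.

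Section II states the results. Sections III and IV prove the converse and the achievability. Section V discusses consequences, and Section VI concludes. Three lemmas are proved in the appendix.

Rates are in nats. A subscript $\Ac$ selects the entries or rows of a set of users. The floor of a complex vector is taken in each real coordinate. We write $[D]=\{j+\mathrm i j':0\le j,j'<D\}\subset\mathbb Z[\mathrm i]$. For a random vector $e\in\CC^K$ we put $\rms{e}=(\E\|e\|^2/K)^{1/2}$.

\section{System Model and Main Results}

\begin{assumption}[channel knowledge]
We have $S_t=\hat S_t+\tilde S_t$. At time $t$ the transmitter knows $\hat S^t$ and $\tilde S^{t-1}$. The receivers know all states and estimates.
\end{assumption}

\begin{assumption}[fading process]
The process $(\hat S_t,\tilde S_t)$ is stationary and circularly symmetric Gaussian, and its covariance function tends to zero at large lags. The entries of $\hat S_t$ are i.i.d.\ $\CN(0,1-\sigma^2)$ and those of $\tilde S_t$ are i.i.d.\ $\CN(0,\sigma^2)$, with $0<\sigma^2<1$. The error $\tilde S_t$ is independent of $(\hat S^t,\tilde S^{t-1})$.
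\end{assumption}

This covers memoryless Rayleigh fading with a noisy estimate. It also covers Gauss--Markov fading, where $\hat S_t=\sqrt{1-\sigma^2}\,S_{t-1}$.

\begin{definition}[sum capacity]
A code of length $n$ has independent uniform messages $W_k$ of $nR_k$ nats. The input $x_t$ is a function of the messages and of $(\hat S^t,\tilde S^{t-1})$, with $\sum_t\E\|x_t\|^2\le nP$. The sum capacity $C$ is the supremum of $\sum_kR_k$ over the rates attainable with arbitrarily small error probability. With \emph{output feedback}, $x_t$ may also depend on $y^{t-1}$.
\end{definition}

\begin{theorem}\label{th:main}
Consider any sequence of channels with
\[
K\to\infty,\qquad M/K\to\beta\in(1,\infty),\qquad \sigma^2P\to\infty,\qquad \sigma^2\le\sigma_0^2<1 .
\]
Then, with or without output feedback,
\begin{equation}\label{eq:main}
\frac CK=\frac{\ln(\sigma^2P)}{\Hn_K}+\ln\Bigl(1+(1+\sqrt\beta)^2\,\frac{1-\sigma^2}{\sigma^2}\Bigr)+o(1).
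\end{equation}
\end{theorem}

Either term of \eqref{eq:main} may be unbounded, and the error still tends to zero. The converse comes from the following bound.

\begin{theorem}\label{th:upper}
For all $K,M,P,\sigma^2$, with or without output feedback,
\begin{equation}\label{eq:upper}
\frac CK\le\frac{\ln(1+\sigma^2P)+\pi^2/6}{\Hn_K}+\E\ln\Bigl(1+\frac{\|\hat S\|^2}{K\sigma^2}\Bigr),
\end{equation}
where $\|\hat S\|$ is the spectral norm.
\end{theorem}

The constant $(1+\sqrt\beta)^2$ is the upper edge of the Marchenko--Pastur law. We need the following standard consequences of that law.

\begin{lemma}\label{lem:eig}
Let $\lambda_1\ge\dots\ge\lambda_K$ be the eigenvalues of $\hat S\hat S^{\mathsf H}/(K(1-\sigma^2))$, and let $M/K\to\beta>1$. Then $\E\lambda_1\to(1+\sqrt\beta)^2$ and $\E\lambda_K^{-1}\to(\sqrt\beta-1)^{-2}$. For each $0<\gamma<(1+\sqrt\beta)^2$ there is an integer $g\ge2$ such that, if $r/K\to1/g$, then $\E\lambda_r^{-1}\le1/\gamma$ for large $K$.
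\end{lemma}
\begin{IEEEproof}
The empirical spectrum converges to a law with positive density on $((\sqrt\beta-1)^2,(\sqrt\beta+1)^2)$, and the extreme eigenvalues converge to the endpoints \cite[Chs.~3, 5]{BS}. It remains to check uniform integrability. Gaussian concentration of singular values gives it for $\lambda_1$, and shows that $\lambda_K<(\sqrt\beta-1)^2/2$ has exponentially small probability. Also, $\lambda_K^{-1}$ is at most $K$ times the trace of an inverse Wishart matrix, whose diagonal entries are reciprocals of $\mathrm{Gamma}(M-K+1)$ variables. So $\E\lambda_K^{-2}$ grows at most polynomially. By Cauchy--Schwarz, $\lambda_K^{-1}$ is uniformly integrable, and so is $\lambda_r^{-1}$.
\end{IEEEproof}

\section{Converse}

The proof has three elements.
\begin{itemize}
\item Each user is given the messages and outputs of the users that precede it in an ordering.
\item The entropy of those outputs controls the uncertainty that remains about the input.
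\item Averaging over the next user brings in the spectral norm of $\hat S$.
\end{itemize}
The second element is the following inequality, proved in Appendix A.

\begin{lemma}[projection inequality]\label{lem:proj}
Let $X\in\CC^M$ satisfy $\E\|X\|^2<\infty$. Let the row vector $s\sim\CN(m,\sigma^2I)$ have any mean $m$, and let $Z\sim\CN(0,1)$. If $X,s,Z$ are independent and $Y=sX+Z$, then
\begin{equation}
I(X;Y\mid s)\ge\E\ln\bigl(1+\sigma^2\tc(X\mid s,Y)\bigr).
\end{equation}
\end{lemma}

Fix a code, with output feedback allowed. Let $\tau$ be a uniform time index, and let $X,Y,\hat S,\tilde S$ be the variables at time $\tau$. For a set $\Ac$ of users define
\[
U_\Ac=(\tau,W_\Ac,y_\Ac^{\tau-1},\hat S^\tau,\tilde S^{\tau-1}),\qquad
\iota(\Ac)=I(X;Y_\Ac\mid U_\Ac,\tilde S).
\]
The current error and noise are independent of $(X,U_\Ac)$. Given the states up to time $t$, the messages and the outputs up to time $t$ are independent of later states. Hence
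\[
\tfrac1n h(y_\Ac^n\mid W_\Ac,\hat S^n,\tilde S^n)=\iota(\Ac)+|\Ac|\ln\pi e .
\]
For $k\notin\Ac$, Fano's inequality gives
\begin{align}
R_k-\epsilon_n&\le\tfrac1nI(W_k;y^n_{\Ac\cup k}\mid W_\Ac,\hat S^n,\tilde S^n)\nonumber\\
&\le I(X;Y_{\Ac\cup k}\mid U_\Ac,\tilde S)-\iota(\Ac\cup k)\nonumber\\
&=\iota(\Ac)+I(X;Y_k\mid Y_\Ac,U_\Ac,\tilde S)-\iota(\Ac\cup k),\label{eq:fano}
\end{align}
where $\epsilon_n\to0$ for reliable codes. The second step drops the past outputs of user $k$ from the conditioning of the positive entropy term.

Let $j=|\Ac|$ and put
\[
p_\Ac=\tc(X\mid U_\Ac,\tilde S_\Ac,Y_\Ac),\qquad \psi(\Ac)=\E\ln(1+\sigma^2p_\Ac).
\]
Expand $\iota(\Ac)$ into $j$ terms by the chain rule. Apply Lemma~\ref{lem:proj} to each term, conditionally on $U_\Ac$ and on the rows and outputs that precede it. Further conditioning can only decrease the expectation of $\ln(1+\sigma^2\tc)$, by the law of total variance and Jensen's inequality. Every term is therefore at least $\psi(\Ac)$, and
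\begin{equation}\label{eq:low}
\iota(\Ac)\ge j\,\psi(\Ac).
\end{equation}

Let $\Gamma$ be the conditional covariance whose trace is $p_\Ac$, and let $\hat s_k$ be the $k$th row of $\hat S$. The Gaussian entropy bound and Jensen's inequality over the $k$th row of $\tilde S$ give
\[
I(X;Y_k\mid Y_\Ac,U_\Ac,\tilde S)\le\E\ln(1+\sigma^2p_\Ac+\hat s_k\Gamma\hat s_k^{\mathsf H}).
\]
Since $\sum_k\hat s_k\Gamma\hat s_k^{\mathsf H}\le\|\hat S\|^2p_\Ac$, the average over $k\notin\Ac$ is at most
\begin{equation}\label{eq:up}
\psi(\Ac)+r_j,\qquad r_j=\E\ln\Bigl(1+\frac{\|\hat S\|^2}{(K-j)\sigma^2}\Bigr).
\end{equation}

For $j\ge1$ let $f_j\ge0$ be the average of $\iota(\Ac)/j$ over the sets of size $j$. Let $f_0=\ln(1+\sigma^2P)$, which is at least $\psi(\emptyset)$. Average \eqref{eq:fano} over $\Ac$ and $k$, and use \eqref{eq:low} and \eqref{eq:up}:
\[
\frac1K\sum_kR_k-\epsilon_n\le(j+1)(f_j-f_{j+1})+r_j,\qquad 0\le j<K .
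\]
Divide by $j+1$ and sum over $j$. The terms in $f$ telescope. Moreover $r_j\le r_0-\ln(1-j/K)$, and
\[
\sum_{j=1}^{K-1}\frac{-\ln(1-j/K)}{j}\le\int_0^1\frac{-\ln(1-x)}x\,dx=\frac{\pi^2}6,
\]
because the integrand is increasing. This proves Theorem~\ref{th:upper}. Jensen's inequality and Lemma~\ref{lem:eig} then give the upper bound in Theorem~\ref{th:main}.

\section{Achievability}

No output feedback is used in this section. We first give the transmitter some control over the estimates, and recast MAT alignment for deterministic channels. We then describe a frame of $L$ slots and assemble frames into a code.

\subsection{Scheduling the estimates}

In a \emph{request channel}, $\hat S_t$ is chosen as a function of common randomness and of $(\hat S^{t-1},\tilde S^{t-1})$. The error $\tilde S_t$ and the noise are then drawn afresh. The rule for choosing $\hat S_t$ is \emph{admissible} if the unconditional law of every $\hat S_t$ is the one in Assumption 2.

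\begin{lemma}\label{lem:req}
Suppose that a rate tuple is achievable on a request channel, with admissible rules, with common randomness, without output feedback, and with $\sum_t\|x_t\|^2\le nP$ surely. Then its sum is at most $C$.
\end{lemma}

The proof, in Appendix B, runs many copies of a code and gives each slot to a copy that asked for its estimate. From now on we work on a request channel. The symbol $\Omega$ denotes the states and the common randomness of the block under discussion.

\subsection{MAT alignment over a deterministic channel}

Consider a memoryless channel in which user $k$ receives a discrete function $O_k$ of the input $V$ and of an independent state $\Omega$. The receivers know the states, and the transmitter learns the outputs after each use.

\begin{lemma}\label{lem:mat}
Suppose that some input law gives $H(O_\Ac\mid\Omega)\ge|\Ac|\,b$ for every $\Ac$, where $b>0$. As $m\to\infty$, random codes whose letters are i.i.d.\ with this law perform the following tasks, with vanishing error probability for every value of the messages.
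\begin{enumerate}
\item They deliver $m$ nats to each user in $(1+o(1))\,m\Hn_K/b$ uses.
\item For $2\le g\le K$, they \emph{convert} private messages of $m$ nats each into one common message for every set of $g$ users, in $(1+o(1))\,m\Hn_{g-1}/b$ uses. Each common message has at most $m/\binom{K-1}{g-1}$ nats. A user decodes its private message from its outputs and the common messages of the sets that contain it.
\end{enumerate}
\end{lemma}

The proof is in Appendix C. The second task matters because, for fixed $g$, it takes a vanishing fraction of the time of the first as $K$ grows.

\subsection{The frame}

Fix $1\le\gamma<(1+\sqrt\beta)^2$, the corresponding $g$ of Lemma~\ref{lem:eig}, and an integer $L\ge2$. Put
\[
\rho=\gamma\,\frac{1-\sigma^2}{\sigma^2},\qquad a=\sqrt{1+\rho},\qquad
\kappa_1=1,\qquad\kappa_l=\frac\rho{1+\rho}\quad(l\ge2).
\]
All statements below hold far enough along the sequence in Theorem~\ref{th:main}.

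\subsubsection*{Requests}

A frame is attached to a partition of the users into $\lfloor K/g\rfloor$ groups of size $g$ and $K\bmod g$ singletons. Let $r$ be the number of parts, so that $r/K\to1/g$. Let $\Vc_1\subset\CC^K$ be the $r$-dimensional space of vectors that are constant on each part. For $l=1,\dots,L$ define
\[
F_l=\hat S_l^{\mathsf H}(\hat S_l\hat S_l^{\mathsf H})^{-1},\qquad
T_l=a\bigl((1-\kappa_l)I-\kappa_l\tilde S_lF_l\bigr),\qquad
\Vc_{l+1}=T_l\Vc_l .
\]
The request $\hat S_1$ is drawn from the Gaussian law. For $l\ge2$, the request $\hat S_l$ is drawn from the Gaussian law conditioned on its $r$ leading left singular vectors spanning $\Vc_l$.

This rule is admissible. The restriction of $\tilde S_lF_l$ to $\Vc_l$ is a nondegenerate Gaussian map, so $\Vc_{l+1}$ has dimension $r$ almost surely. Since $\kappa_1=1$, the space $\Vc_2$ is uniformly distributed. If $\Vc_l$ is uniform, then $\hat S_l$ has the Gaussian law. The pair $(\hat S_l,\tilde S_l)$ is then invariant in law under left multiplication by a unitary matrix, and this operation rotates $\Vc_{l+1}$ by the same matrix. So $\Vc_{l+1}$ is uniform too.

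The singular values of a Gaussian matrix are independent of its leading subspace. Those of $\hat S_l$ are therefore independent of everything determined before slot $l$. Let $e$ be a vector determined before that slot. By Lemma~\ref{lem:eig} there is $c\ge2$, depending only on $\beta$ and $\sigma_0$, such that
\begin{equation}\label{eq:crude}
a\rms{\tilde S_lF_le}=a\sigma\bigl(\E\|F_le\|^2\bigr)^{1/2}\le(c-1)\rms e,\qquad \rms{T_le}\le c\rms e .
\end{equation}
If $l\ge2$ and $e\in\Vc_l$, the same lemma gives $\rms{\tilde S_lF_le}^2\le\rms e^2/\rho$. Since $\tilde S_l$ has zero mean, in this case
\begin{equation}\label{eq:sharp}
\rms{T_le}^2\le a^2\bigl((1-\kappa_l)^2+\kappa_l^2/\rho\bigr)\rms e^2=\rms e^2 .
\end{equation}

\subsubsection*{Signals}

Set
\[
D=\min\{\lceil c^L\rceil,\lceil a^L\rceil\},\qquad D'=\lceil a^L/D\rceil,\qquad Q=DD',
\]
so that $a^L\le Q\le3a^L$. A \emph{digit vector} is a vector $u=D'u^{\rm c}+u^{\rm f}\in[Q]^K$, with coarse digits $u^{\rm c}\in[D]^K\cap\Vc_1$ and fine digits $u^{\rm f}\in[D']^K$. Thus the members of a group share their coarse digit. Define
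\[
A_+=\frac{a\sigma\sqrt P}{10c^2},\qquad A_-=2aLc^L,\qquad
\zeta=\frac{A_+}{3ac^{L+1}},\qquad \Delta=7c^{L+2}L^2 .
\]
We have $A_-\le A_+$ because $\sigma^2P\to\infty$.

A frame has three inputs, all chosen before it starts: a strong digit vector $u$, a weak digit vector $w$, and vectors $v_1,\dots,v_L\in\CC^K$ whose real coordinates lie in $[0,\zeta)$. The transmitter starts from $e_1=(A_+u+A_-w)/Q$ and runs
\begin{equation}\label{eq:rec}
x_l=F_l(e_l+v_l),\qquad \bar y_l=L\lfloor S_lx_l/L+d_l\rfloor,\qquad e_{l+1}=a(e_l-\kappa_l\bar y_l).
\end{equation}
The dithers $d_l$, and $d_l'$ below, are common randomness with independent real coordinates uniform on $[0,1)$. Delayed CSIT lets the transmitter compute $\bar y_l$. The entries of $\xi_l=\bar y_l-S_lx_l$ have modulus at most $\sqrt2L$.

Since $\hat S_lF_l=I$, we can write $e_l=e_l^++e_l^-$, where
\begin{align*}
e_1^+&=A_+u/Q,& e_{l+1}^+&=T_le_l^+-a\kappa_l(I+\tilde S_lF_l)v_l,\\
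e_1^-&=A_-w/Q,& e_{l+1}^-&=T_le_l^--a\kappa_l\xi_l .
\end{align*}
Note that $e_l^+$ does not depend on $w$. We claim that
\begin{equation}\label{eq:stable}
\rms{e_l^\pm}\le3cA_\pm,\qquad 1\le l\le L+1 .
\end{equation}
By linearity it suffices to add three contributions.
\begin{itemize}
\item The response to the coarse digits lies in $\Vc_l$. It is at most $\sqrt2cA_\pm$, by \eqref{eq:crude} in the first slot and \eqref{eq:sharp} afterwards.
\item The fine digits vanish unless $D\ge c^L$. Their response is at most $c^L\sqrt2A_\pm/D\le\sqrt2A_\pm$.
\item Each forcing term is at most $3ac\zeta$ for $e^+$ and $\sqrt2aL$ for $e^-$. As $\sum_{j<L}c^j\le c^L$, their total response is at most $A_\pm$.
\end{itemize}
This proves \eqref{eq:stable}, with a constant that does not depend on $L$. By \eqref{eq:crude},
\begin{equation}\label{eq:power}
\E\|x_l\|^2\le\Bigl(\frac c{a\sigma}\cdot7cA_+\Bigr)^2<\frac P2 .
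\end{equation}

\subsubsection*{Decoding with a genie}

Define the \emph{mask} and the \emph{overheard symbols} by
\[
\mu=\Bigl\lfloor\frac{A_+u-Qa^{-L}e^+_{L+1}}{A_-}\Bigr\rfloor,\qquad
o_l=\Bigl\lfloor\frac{v_l+\tilde S_lF_l(e_l^++v_l)}\Delta+d_l'\Bigr\rfloor .
\]
They are functions of $(u,v,\Omega)$ alone, and the transmitter knows them at the end of the frame.

A genie will correct the rounding errors of the receivers. We charge for it at the end. Let $\phi(t)$ be the supremum of the entropy of a variable in $\mathbb Z[\mathrm i]$ whose mean modulus is at most $t$. This function is finite, increasing and concave, and $\phi(t)\to0$ as $t\to0$. For a scalar dither $d$ independent of $(x,x')$ we have $\E|\lfloor x+d\rfloor-\lfloor x'+d\rfloor|\le\sqrt2\,\E|x-x'|$. Receiver $k$ carries out the $k$th coordinate of the following four steps. Mean moduli are averaged over $k$.

\begin{enumerate}
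\item The genie reveals $\bar y_l/L-\lfloor y_l/L+d_l\rfloor$, of mean modulus at most $\sqrt2/L$. The receiver obtains $\bar y_l$ and forms
\[
\theta=\sum_{l=1}^L\kappa_la^{1-l}\bar y_l=e_1-a^{-L}e_{L+1}.
\]
\item The genie reveals $w+\mu-\lfloor Q\theta/A_-\rfloor$. Up to rounding this equals $Qa^{-L}e^-_{L+1}/A_-$, so its mean modulus is at most $20c$. The receiver obtains $w+\mu$.
\item The genie reveals $u-\lfloor(Q\theta-A_-w)/A_+\rfloor$. Up to rounding this equals $Qa^{-L}e_{L+1}/A_+$, again of mean modulus at most $20c$. A receiver that knows its entry of $w$ obtains $u$, and then every $e_l$ from \eqref{eq:rec}.
\item The genie reveals $o_l-\lfloor(\bar y_l-e_l)/\Delta+d'_l\rfloor$. The two numerators differ by $\tilde S_lF_le_l^-+\xi_l$, whose norm $\rms\cdot$ is at most $7c^{L+2}L$. So the mean modulus is at most $\sqrt2/L$.
\end{enumerate}
In summary:
\begin{equation}\label{eq:key}
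\text{receiver $k$ learns $w_k+\mu_k$; once it knows $w_k$, it learns $u_k$ and all $o_{l,k}$.}
\end{equation}
Whatever the law of the inputs, the entropy of the genie, per slot and averaged over the users, is at most
\[
\delta_L=2\phi(20c)/L+2\phi(\sqrt2/L),
\]
which tends to zero as $L\to\infty$.

Finally, suppose that $v_l$ is uniform and independent of $(\Omega,e_l^+)$. Fix $\Ac$, and condition on $\Omega$, on $e_l^+$ and on the entries of $v_l$ outside $\Ac$. Since $H(\lfloor x\rfloor)\ge h(x)$, the conditional entropy of $o_{l,\Ac}$ is at least
\begin{equation}\label{eq:ent}
2|\Ac|\ln(\zeta/\Delta)+\E\ln\bigl|\det\bigl(I+(\tilde S_lF_l)_{\Ac\Ac}\bigr)\bigr|^2\ge2|\Ac|\ln(\zeta/\Delta).
\end{equation}
The last step uses the circular symmetry of $\tilde S_l$ and Jensen's formula for the polynomial $z\mapsto\det(I+z(\tilde S_lF_l)_{\Ac\Ac})$. We put
\[
b=2L\ln(\zeta/\Delta)=L\ln(\sigma^2P)-O(1).
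\]
Here and below, $O(\cdot)$ depends only on $\beta,\sigma_0,\gamma$ and $L$.

\subsection{Proposed scheme}

The weak digits carry data. The strong digits carry the masks of earlier frames, so that the receivers can decode backwards. The inputs $v$ carry MAT alignment. One difficulty remains: coarse digits are shared within groups, while data and masks are private. We resolve it in two steps.

\subsubsection*{Auxiliary blocks}

An auxiliary block consists of $B+1$ frames in which all coarse digits are zero. The weak fine digits carry fresh data, except in the last frame, where $w=0$. The first frame has $u=0$. In each later frame, $u$ is the mask of the preceding frame modulo $D'$.

Receiver $k$ applies \eqref{eq:key} backwards. In the last frame it knows $w_k$, so it learns $u_k$. This gives the preceding $\mu_k$ modulo $D'$, hence the preceding $w_k$, and so on. It recovers all its data and all its overheard symbols.

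Each $u$ is a function of $\Omega$ and of earlier inputs $v$. The overheard symbols of the block are therefore functions of its inputs $v$ and of $\Omega$, and do not depend on the data. By \eqref{eq:ent} and the chain rule, an auxiliary block is one use of a channel to which Lemma~\ref{lem:mat} applies, with entropy $b$ per user and frame. In addition it delivers $2\ln D'$ nats to each user in all frames but one.

\subsubsection*{Main blocks}

A \emph{stage} consists of $n$ frames for every partition of the type described above. We call these main frames. By symmetry, all sets of $g$ users share the same number of coarse digits in a stage. Let $m$ be the total size of the strong coarse digits that one user shares with a group. The weak digits have the same total, and $m$ is at most $2\ln D$ per main frame.

Before each stage we run the conversion of Lemma~\ref{lem:mat} twice, over auxiliary blocks. The common messages of one conversion are placed in the shared strong digits, and those of the other in the shared weak digits. For large $n$, the two conversions together use
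\[
\eta\le\frac{8\Hn_g\ln D}{b}=O(1/b)
\]
auxiliary frames per main frame. The strong digits of a stage now convey arbitrary private messages of $2\ln Q$ nats per user and main frame, and so do the weak digits. We let the genie correct the decoding errors of the conversions. Their probability vanishes as $n\to\infty$, so by Fano's inequality the added entropy per slot vanishes too.

A main block consists of $B+1$ stages. The weak digits convey fresh data, except in the last stage, where $w=0$. The first stage has $u=0$. In each later stage, the strong digits convey the masks of the preceding stage modulo $Q$.

Decoding again runs backwards. The auxiliary blocks are decoded on their own. Suppose that receiver $k$ knows its weak digits in a stage. By \eqref{eq:key} it learns its strong digits and overheard symbols there. It completes the two conversions, and obtains its data and its masks of the preceding stage. These masks give its weak digits in that stage.

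The strong digits are functions of $\Omega$ and of the inputs $v$ of earlier main frames. Indeed, the masks are such functions, and a conversion depends only on its messages and on $\Omega$, which includes its random code. Hence a main block is also one use of a channel to which Lemma~\ref{lem:mat} applies. Its input consists of the vectors $v$ of the main frames, its outputs are their overheard symbols, and its entropy is $b$ per user and main frame.

\subsubsection*{Achievable rate}

We run the first part of Lemma~\ref{lem:mat} over independent main blocks, and again let the genie correct the rare errors. For a fixed channel, let the block lengths and $B$ grow. The total message size per user and frame tends to at least
\begin{align*}
\frac{2\ln Q+b/\Hn_K+2\eta\ln D'}{1+\eta}
&\ge2\ln Q+\frac b{\Hn_K}-\eta\Bigl(2\ln D+\frac b{\Hn_K}\Bigr)\\
&\ge L\ln(1+\rho)+\frac{L\ln(\sigma^2P)}{\Hn_K}-O\Bigl(\frac1b+\frac1{\Hn_K}\Bigr).
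\end{align*}

It remains to remove the genie. Let $W_k$ collect all the data of user $k$, taken uniform and independent across users. Let $\mathbf y_k$ be all its observations, and let $G_k$ be everything the genie tells it. Since $W_k$ is a function of $(\mathbf y_k,\Omega,G_k)$,
\[
I(W_k;\mathbf y_k,\Omega)\ge H(W_k)-H(G_k).
\]
Repeat the whole protocol independently, with an independent random outer code for each user. Each user then faces a memoryless point-to-point channel, so these mutual informations are simultaneously achievable without the genie. By \eqref{eq:power} and the law of large numbers, the energy budget is exceeded with vanishing probability. We silence the transmitter when it would be. Lemma~\ref{lem:req} now gives
\[
\frac CK\ge\frac{\ln(\sigma^2P)}{\Hn_K}+\ln\Bigl(1+\gamma\,\frac{1-\sigma^2}{\sigma^2}\Bigr)-\delta_L-o(1).
\]
Replacing $\gamma$ by $(1+\sqrt\beta)^2$ changes the second term by at most $\ln((1+\sqrt\beta)^2/\gamma)$, for every $\sigma^2$. Letting $L\to\infty$ and $\gamma\uparrow(1+\sqrt\beta)^2$ completes the proof of Theorem~\ref{th:main}.

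\section{Discussions}

\subsection{Beyond degrees of freedom}

For $\sigma^2=P^{-\alpha}$ with $0<\alpha<1$, Theorem~\ref{th:main} reads
\[
\frac CK=\Bigl(\alpha+\frac{1-\alpha}{\Hn_K}\Bigr)\ln P+2\ln(1+\sqrt\beta)+o(1)
\]
as $K,P\to\infty$ in any manner. The slope is that of \cite{KGZE}. The offset does not depend on $\alpha$.

\subsection{Gauss--Markov fading}

Let $\sigma^2$ be fixed, with $P\to\infty$ and $\ln P/\ln K\to\nu<\infty$. The capacity per user tends to
\[
\nu+\ln\Bigl(1+(1+\sqrt\beta)^2\,\frac{1-\sigma^2}{\sigma^2}\Bigr).
\]
When $P$ grows more slowly than every power of $K$, the whole limit comes from the term that the DoF do not see. Zero forcing, with the leakage treated as noise, gives the same logarithm with $\beta-1$ in place of $(1+\sqrt\beta)^2$. At $\beta=2$ the difference is about $7.7$ dB in signal-to-interference ratio.

This limit also holds for $M=K$. The upper bound follows from Theorem~\ref{th:upper}. For the lower bound, serve $\lfloor(1-\epsilon)K\rfloor$ users and let $\epsilon\to0$.

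\section{Conclusions}

With many users and $\sigma^2P$ large, the capacity per user is the sum of two terms. One is the MAT rate at the power of the estimation error. The other is the rate of an interference-limited link that has the gain of the strongest eigenmodes of the estimate. Output feedback does not increase this sum.

The scheme relies on global state knowledge at the receivers and on very long blocks. We have not determined the capacity for bounded $K$, for bounded $\sigma^2P$, or for $M<K$. Theorem~\ref{th:upper} remains valid in those cases.

\appendices

\section{Proof of Lemma \ref{lem:proj}}

For fixed $s$, let $p_s$ be the density of $Y$. It is positive and bounded and has a finite second moment. Put
\[
g_s(y)=\pi p_s(y)\bigl(1+\sigma^2\tc(X\mid s,Y=y)\bigr).
\]
Since $I(X;Y\mid s)=-\E\ln p_s(Y)-\ln\pi e$, we must show that $\E\ln g_s(Y)\le-1$. Let $g_s^*$ be the increasing quantile function of $g_s(Y)$, and let $G_s(t)=\int_0^tg_s^*$. We shall prove
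\begin{equation}\label{eq:major}
\E\,G_s(t)\le t^2/2,\qquad0<t\le1 .
\end{equation}
This suffices. By Tonelli's theorem,
\[
\E\int_0^1\frac{g_s^*(t)}t\,dt=\E\,G_s(1)+\int_0^1\frac{\E\,G_s(t)}{t^2}\,dt\le1 .
\]
Integrating $\ln g_s^*(t)\le\ln t+g_s^*(t)/t-1$ then gives $\E\ln g_s(Y)\le-1$.

\subsubsection*{A constrained logarithmic energy}

Fix $t$. Primes denote an independent copy, with the same $s$. Define
\[
\Phi(s)=\sup_J\ \E\bigl[JJ'\ln|s(X-X')+Z-Z'|^2\bigr],
\]
where $J$ ranges over the $[0,1]$-valued variables with mean $t$ that are jointly distributed with $(X,Z)$. Energy problems with such an upper constraint are classical in potential theory; see \cite{DS}.

The logarithm above is bounded in $L^2$, locally uniformly in $s$, because $X$ has a finite second moment and $Z-Z'$ has a bounded density. Hence it is $L^1$-continuous in $s$. So $\Phi$ is continuous, and it has at most logarithmic growth. As a supremum of functions with the sub-mean-value property on complex lines, $\Phi$ is plurisubharmonic. Circular symmetry of $Z$ gives $\Phi(e^{\mathrm i\vartheta}s)=\Phi(s)$. With $\tilde s\sim\CN(0,\sigma^2I)$, the function $z\mapsto\E\Phi(zm+\tilde s)$ on $\CC$ is therefore subharmonic and radial. Consequently,
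\begin{equation}\label{eq:radial}
\E\Phi(zm+\tilde s)\le\E\Phi(m+\tilde s),\qquad|z|\le1 .
\end{equation}

\subsubsection*{The optimal weight is an indicator}

Fix $s$. Replacing $J$ by $\omega(Y)=\E[J\mid Y]$ does not change the energy. The functions $0\le\omega\le1$ with $\int\omega p_s=t$ form a weakly compact set in $L^2(p_s)$. The kernel $\ln|y-y'|^2$ is Hilbert--Schmidt on this space, so a maximizer $\omega$ exists. Its potential
\[
\Lambda(y)=\int\ln|y-y'|^2\,\omega(y')p_s(y')\,dy'
\]
is almost everywhere constant on $\{0<\omega<1\}$. Otherwise, moving a little weight towards larger values of $\Lambda$ would increase the energy.

The Laplacian of $\Lambda$ is $4\pi\omega p_s$, which is bounded, so $\Lambda\in W^{2,2}_{\rm loc}$ \cite[Thm.~9.9]{GT}. The gradient of a Sobolev function vanishes almost everywhere on a level set \cite[Lemma~7.7]{GT}. Applying this fact twice shows that $\omega p_s=0$ almost everywhere on $\{0<\omega<1\}$. This set is therefore null. Thus $\omega=1_E$ for a set $E\subset\CC$ with $\int_Ep_s=t$.

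\subsubsection*{A Gaussian perturbation}

Let $s_1\sim\CN(0,\sigma^2I)$ and $Z_1\sim\CN(0,1)$ be independent of each other and of all else. For $\epsilon>0$ put
\[
s_\epsilon=\frac{s+\sqrt\epsilon s_1}{\sqrt{1+\epsilon}},\qquad
Z_\epsilon=\frac{Z+\sqrt\epsilon Z_1}{\sqrt{1+\epsilon}} .
\]
The pair $(X,Z_\epsilon)$ has the law of $(X,Z)$. So, for fixed $s$ and $s_1$, the variable $J=1_E(sX+Z)$ competes in the supremum that defines $\Phi(s_\epsilon)$. It follows that
\[
\Phi(s_\epsilon)+t^2\ln(1+\epsilon)\ge
\E\Bigl[JJ'\ln\bigl|Y-Y'+\sqrt\epsilon\bigl(s_1(X-X')+Z_1-Z_1'\bigr)\bigr|^2\Bigm|s,s_1\Bigr].
\]
Now average over $s_1$. Given $(X,X')$, the term added to $Y-Y'$ is $\CN(0,\epsilon\chi)$, where $\chi=2+\sigma^2\|X-X'\|^2$. For $N\sim\CN(0,\upsilon)$, averaging over the phase gives
\[
\E\ln|y+N|^2=\E\ln\max\{|y|^2,|N|^2\}=\ln|y|^2+\pi\upsilon\,k_\upsilon(y),\qquad
k_\upsilon(y)=\frac1{\pi\upsilon}\int_{|y|^2/\upsilon}^\infty\frac{e^{-x}}x\,dx .
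\]
The functions $k_\upsilon$ are probability densities on $\CC$, and form an approximate identity as $\upsilon\to0$. With $s$ still fixed, we obtain
\[
\Psi_\epsilon(s):=\frac{\E_{s_1}\Phi(s_\epsilon)+t^2\ln(1+\epsilon)-\Phi(s)}\epsilon
\ge\pi\,\E\bigl[\chi\,1_E(Y)1_E(Y')\,k_{\epsilon\chi}(Y-Y')\bigr]\ge0 .
\]
Let $\varphi$ be the density of $Z$. Condition on $(X,X')$, use the $L^2$ convergence of an approximate identity, and apply Fatou's lemma:
\[
\liminf_{\epsilon\to0}\Psi_\epsilon(s)\ge\pi\,\E\Bigl[\chi\int_E\varphi(y-sX)\varphi(y-sX')\,dy\Bigr]
=2\int_Eg_sp_s\ge2G_s(t).
\]
The equality holds because the mean squared distance between two independent posterior samples is twice the trace of the posterior covariance. The last step holds because $E$ has probability $t$.

Finally, average over $s$. The vector $s_\epsilon$ has law $\CN(m/\sqrt{1+\epsilon},\sigma^2I)$, so \eqref{eq:radial} gives $\E\Psi_\epsilon(s)\le t^2$. Fatou's lemma yields \eqref{eq:major}. \hfill$\blacksquare$

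\section{Proof of Lemma \ref{lem:req}}

Take a code of length $n$ for the request channel, with error probability at most $\epsilon$. We may take $n$ as large as we wish. By adding common random shifts, we may assume that this bound holds for every value of the messages.

First let the actual states be i.i.d.\ in time. Partition $\CC^{K\times M}$ into finitely many cells of diameter at most $\delta$ and a remainder of probability at most $\delta$. Run $N$ copies of the code, with independent common randomness, in $n$ rounds of $N$ slots. At the start of round $t$ each copy makes its $t$th request. Each slot is given to the first unserved copy whose request lies in the cell of the actual estimate. If there is no such copy, the slot is idle.

A served copy sends its input, and continues with its requested estimate and the actual error of the slot. An unserved copy continues with an error drawn from common randomness. The receivers can reproduce the assignment. It does not depend on the errors of the current round. By induction, the requests and errors are therefore i.i.d.\ across copies and have exactly the law of the request channel.

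By admissibility, the number of requests and the number of slots in a cell have the same binomial law. So the expected fraction of copies that miss some round is at most $n\delta+o(1)$ as $N\to\infty$. For any other copy, the noiseless outputs differ from those of the request channel by a vector of squared norm at most $\delta^2nP$. The inputs do not depend on the noise. By Pinsker's inequality, the output law changes by at most $\delta\sqrt{nP}$ in total variation. For small $\delta$ and large $N$, the expected fraction of copies in error is at most $2\epsilon$.

For correlated states, interleave $N'$ such systems, each using every $N'$th slot. The states seen by one system form a Gaussian vector of fixed dimension. Its covariance tends to the nonsingular covariance of the i.i.d.\ case as $N'\to\infty$, so its law converges in total variation. For large $N'$, the expected fraction of copies in error is at most $3\epsilon$.

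By Markov's inequality, this fraction exceeds $\sqrt\epsilon$ with probability at most $3\sqrt\epsilon$. For each user, apply a code across the copies with relative distance greater than $2\sqrt\epsilon$. By the Gilbert--Varshamov bound, its rate can be at least $(1-2\sqrt\epsilon)R_k-(\ln2)/n$ per slot. The energy constraint holds surely, so we may fix a good value of the common randomness. Letting $\epsilon\to0$ and $n\to\infty$ proves the lemma. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:mat}}

Choose $b_1<b_2<\dots<b_{K+1}<b$, with $b_1$ close to $b$. A packet of order $j$ is an element of a cyclic group of size $\lceil e^{nb_j}\rceil$.

A \emph{transmission} for a set $\Jc$ of $j$ users maps $K-j+1$ packets of order $j$ to a word of a fresh random codebook of length $n$. Every user then maps its $n$ outputs to a packet of order $j+1$, by an independent uniformly random function. We call this packet its hash.

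Let $k\in\Jc$ and $\Ac=\Jc^c\cup\{k\}$. We show that the hashes of the users in $\Ac$ determine the transmitted packets with high probability. By the law of large numbers, with probability tending to one, the observed outputs of every $\Ac'\subseteq\Ac$ have probability at most $e^{-n|\Ac'|b_{j+1}}$ given the states. Classify a wrong codeword by the set $\Ac'$ on which it produces the true outputs. It matches all hashes in $\Ac$ with probability at most
\[
\sum_{\Ac'\subseteq\Ac}e^{-n|\Ac'|b_{j+1}}\,e^{-n|\Ac\setminus\Ac'|b_{j+1}}=2^{|\Ac|}e^{-n|\Ac|b_{j+1}} .
\]
There are $\lceil e^{nb_j}\rceil^{|\Ac|}$ codewords, so the union bound tends to zero.

We now use the schedule of \cite{MAT}. Phase $j$ makes $n_j=n_1/\binom{K-1}{j-1}$ transmissions for each set of size $j$, where $n_1$ is chosen to make all $n_j$ integers. The phase has $Kn_1/j$ transmissions in all. Each user starts with $Kn_1$ packets of order one, which hold its $m$ nats.

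Let $\Jc'$ have size $j+1$, and let $i\le n_j$. For each $k\in\Jc'$, take the hash of user $k$ in the $i$th transmission for $\Jc'\setminus\{k\}$. The transmitter forms the $j$ successive differences of these $j+1$ hashes. Each member of $\Jc'$ knows one of the hashes, so the differences give it all of them. The set $\Jc'$ thus acquires $jn_j=(K-j)n_{j+1}$ packets of order $j+1$, which exactly fill its transmissions in phase $j+1$.

Suppose that user $k$ knows the packets of order $j+1$ of all sets that contain it. Then, for every transmission for a set $\Jc\ni k$ of size $j$, it knows the hashes of $\Jc^c\cup\{k\}$. So it decodes the packets of order $j$. In phase $K$ its own hash suffices. Backward induction, with $b_1\uparrow b$, proves the first claim.

For the second claim, stop after phase $g-1$. The common message of a set of size $g$ consists of its $(K-g+1)n_g$ packets of order $g$. Its size is
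\[
(1+o(1))\,\frac{(K-g+1)\,b_g}{K\,b_1}\cdot\frac m{\binom{K-1}{g-1}} .
\]
Since $g\ge2$, this is below $m/\binom{K-1}{g-1}$ when $b_1$ is close to $b$ and $m$ is large. \hfill$\blacksquare$

\end{document}
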